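\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hlinehere}{\noindent\rule[0.5ex]{\linewidth}{1pt}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\title{Spectral properties of Gibbs samplers for Bayesian probit regression with proper and improper priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The data augmentation (DA) algorithm of Albert and Chib is a standard way of exploring the posterior in Bayesian probit regression. Its convergence rate has been studied in depth, but little is known about the rest of its spectrum. Chakraborty and Khare showed that the chain is trace-class if the design matrix $X$ has full rank and the prior precision $Q$ is either large or specially aligned with $X$. In this paper we remove these conditions and bound every eigenvalue. For any $X$ and any proper normal prior, we show that the $k$th eigenvalue of the chain is at most the $k$th eigenvalue of an explicit Gaussian Gibbs sampler, for all $k$. No better bound in terms of $X$ and $Q$ is possible. In particular, the trace is at most $\det(I_p+Q^{-1}X^TX)$. For flat and partially flat priors, we show that the chain is trace-class whenever the posterior is proper. In all these cases the logarithm of the $k$th eigenvalue is of exact order $-k^{1/r}$, where $r$ is the rank of $X$. Finally, we show that the Haar PX-DA sandwich algorithm strictly lowers \emph{every} nontrivial eigenvalue, and so has a strictly better convergence rate.
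\end{abstract}

\section{Introduction}\label{intro}

Consider independent binary responses $Y_1,\dots,Y_n$ with $P(Y_i=1\mid\beta)=\Phi(x_i^T\beta)$. Here $\Phi$ is the standard normal distribution function, $\beta\in\R^p$ is unknown, and $x_i^T$ is the $i$th row of a known $n\times p$ matrix $X$ of rank $r\ge1$. We give $\beta$ the prior
\[
\pi(\beta)\propto\exp\left(-\tfrac12\beta^TQ\beta+v^T\beta\right),
\]
where $Q$ is positive semi-definite and $v$ lies in the column space of $Q$. A positive definite $Q$ gives the $\N_p(Q^{-1}v,Q^{-1})$ prior, and $Q=0$ gives the flat prior. The cases in between include a flat prior on the intercept alone. For observed responses $y$, put $w_i=x_i$ if $y_i=0$ and $w_i=-x_i$ if $y_i=1$. The posterior $\Pi$ has density
\begin{equation}\label{post}
\pi(\beta\mid y)\propto\exp\left(-\tfrac12\beta^TQ\beta+v^T\beta\right)\prod_{i=1}^n\left\{1-\Phi(w_i^T\beta)\right\}.
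\end{equation}
We assume throughout that the posterior is proper, which is automatic when $Q$ is positive definite. The matrix $A=X^TX+Q$ is then positive definite, since (\ref{post}) is constant along any null vector of $A$.

Albert and Chib \cite{AC} sample from (\ref{post}) with the help of a latent vector $z\in\R^n$. Let $\Z$ be the orthant on which $z_i>0$ if $y_i=1$ and $z_i\le0$ if $y_i=0$. Then (\ref{post}) is the $\beta$-marginal of
\begin{equation}\label{joint}
\pi(\beta,z\mid y)\propto\exp\left(-\tfrac12\beta^TQ\beta+v^T\beta-\tfrac12|z-X\beta|^2\right)1_{\Z}(z),
\end{equation}
where $|\cdot|$ is the Euclidean norm. Alternating between the two conditionals of (\ref{joint}) produces a Markov chain $\Psi=(\beta_m)_{m\ge0}$, called the AC-DA chain.

\medskip
\noindent\begin{minipage}{\textwidth}
\hlinehere

Transition from $\beta_m$ to $\beta_{m+1}$ in the AC-DA chain $\Psi$

\hlinehere
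\begin{enumerate}[label=(\roman*)]
\item Generate $z$ from the $\N_n(X\beta_m,I_n)$ distribution truncated to $\Z$.
\item Generate $\beta_{m+1}$ from the $\N_p\left(A^{-1}(v+X^Tz),A^{-1}\right)$ distribution.
\end{enumerate}
\hlinehere
\end{minipage}
\medskip

Geometric ergodicity of $\Psi$ was proved by Roy and Hobert \cite{RH} for the flat prior, and by Chakraborty and Khare \cite{CK} for proper priors. Quantitative bounds were later given by Qin and Hobert \cite{QH19,QH22}, Lee and Zhang \cite{LZ}, and Ascolani and Zanella \cite{AZ}. For positive definite $Q$, let
\[
s_1\ge\dots\ge s_r>0\quad\text{denote the non-zero eigenvalues of }Q^{-1/2}X^TXQ^{-1/2}.
\]
It is shown in \cite{AZ} that the Kullback--Leibler mixing time is at most $2+s_1$ times a logarithmic factor. The idea there is to compare $\Psi$ with the Gibbs sampler for the prior, that is, for (\ref{joint}) without the indicator.

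These results control the spectral gap. They do not say whether the Markov operator is compact, or whether it is \emph{trace-class} (compact with summable eigenvalues). The trace-class property is needed for the spectrum estimators of Qin, Hobert and Khare \cite{QHK} and Chakraborty and Khare \cite{CK19}, and for the comparison with sandwich algorithms in Khare and Hobert \cite{KH}. The best result we know of is Theorem 2 of \cite{CK}. It gives the trace-class property when $Q$ is positive definite, $X$ has full rank, and either $s_1<7/2$ or $XQ^{-1/2}$ is rectangular diagonal. For a general design this excludes diffuse priors, and the flat prior is not covered at all. Mukherjee, Khare and Chakraborty \cite{MKC} proved a result free of conditions on $X$ and the normal prior for the related robit chain, and noted the contrast with the probit case.

Our first contribution, Theorem~\ref{thm1}, extends the comparison with the prior sampler to the whole spectrum. For every proper normal prior, the eigenvalues of $\Psi$ are dominated one by one by the ordered list of the numbers
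\[
\prod_{j=1}^r\left(\frac{s_j}{1+s_j}\right)^{\alpha_j},\qquad\alpha\in\{0,1,2,\dots\}^r,
\]
and this is sharp for every $X$ and $Q$. Hence $\Psi$ is always trace-class, with an explicit bound on the trace.

Our second contribution, Theorem~\ref{thm2}, includes improper priors. Posterior propriety alone implies that the $k$th eigenvalue lies between $\exp(-c_2k^{1/r})$ and $\exp(-c_1k^{1/r})$ for some $c_1,c_2>0$.

Our third contribution concerns the Haar PX-DA algorithm \cite{LW,HM}. Under the conditions of \cite{CK} it was known to lower at least one eigenvalue, which need not be the one governing the convergence rate. Theorem~\ref{thm3} shows that it lowers all the nontrivial ones, whenever the posterior is proper.

The main tool comes from Klartag and Putterman \cite[Theorem 2.4]{KP}. They proved that if a log-concave random vector is observed with Gaussian noise of variance $t$, then the $L^2$ norm of a conditional expectation is log-convex in $t$. Klartag and Ordentlich \cite{KO} used this to study maximal correlation. We adapt the argument of \cite{KP} to anisotropic Ornstein--Uhlenbeck flows, and obtain bounds on all eigenvalues from the behavior of the flow as $t\to\infty$. Theorem~\ref{thm1} can be viewed as a Gibbs sampler counterpart of Milman's \cite{Mil} Gaussian comparison for the spectra of weighted Laplacians, which is proved by a different method.

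Section~\ref{proper} sets up the notation and treats proper priors. Section~\ref{improper} allows improper priors and finds the order of decay of the eigenvalues. Section~\ref{sand} deals with the sandwich algorithm, and Section~\ref{illus} works out the bounds for Zellner's $g$-prior. The log-convexity property and two auxiliary facts are proved in Appendix~\ref{app}.

\section{Eigenvalue comparison for the AC-DA chain}\label{proper}

We first describe the Markov operator of $\Psi$ and put it in a convenient form. Define $T:L^2(\Pi)\to L^2(\pi(z\mid y))$ by $(Tf)(z)=E[f(\beta)\mid z,y]$. The Markov operator of $\Psi$ on $L^2(\Pi)$ is $K=T^*T$. For a bounded, positive, self-adjoint operator $M$ on an infinite-dimensional Hilbert space and $k\ge0$, let
\begin{equation}\label{minmax}
\lambda_k(M)=\inf_{\operatorname{codim}\mathcal{H}\le k}\ \sup_{f\in\mathcal{H},\,\|f\|=1}\ip{Mf}{f}
=\sup_{\dim\mathcal{H}=k+1}\ \min_{f\in\mathcal{H},\,\|f\|=1}\ip{Mf}{f},
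\end{equation}
where $\mathcal{H}$ runs over closed subspaces. By the min--max principle, $M$ is compact if and only if $\lambda_k(M)\to0$, and the positive $\lambda_k(M)$ are then its non-zero eigenvalues, counted with multiplicity. Also, $\lambda_k(S^*S)=\lambda_k(SS^*)$ for any bounded operator $S$ between such spaces.

We write $\lambda_k=\lambda_k(K)$. Thus $\lambda_0=1$ belongs to the constants, $\lambda_1$ is the $L^2$ convergence rate, and $\Psi$ is trace-class exactly when $\sum_k\lambda_k<\infty$. We shall use Pr\'ekopa's theorem \cite{Pre}, which says that integrating some variables out of a log-concave function leaves a log-concave function.

Take a singular value decomposition
\[
XA^{-1/2}=UDV^T,\qquad D=\diag(\sqrt{\rho_1},\dots,\sqrt{\rho_r}),
\]
where $U$ and $V$ have $r$ orthonormal columns, and complete these to orthogonal matrices $(U\mid U_\perp)$ and $(V\mid V_\perp)$. We have $1\ge\rho_1\ge\dots\ge\rho_r>0$. If $Q$ is positive definite, then $\rho_j=s_j/(1+s_j)$. For $(\beta,z)$ distributed as in (\ref{joint}), define
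\[
\theta=V^TA^{1/2}(\beta-A^{-1}v),\qquad\theta_\perp=V_\perp^TA^{1/2}(\beta-A^{-1}v),\qquad u=DU^Tz.
\]
Let $\nu$ and $\mu$ be the densities of $u$ and $\theta$, and let $\phi$ be the $\N_r(0,I_r)$ density. Define $S:L^2(\nu)\to L^2(\mu)$ by $(Sf)(\theta)=E[f(u)\mid\theta]$.

\begin{prop}\label{reduce}
\begin{enumerate}[label=(\alph*)]
\item We have $\theta=u+\eta$, where $\eta\sim\N_r(0,I_r)$ is independent of $z$.
\item For $f\in L^2(\Pi)$, let $\bar f(\theta)=E[f(\beta)\mid\theta]$. Then
\begin{equation}\label{Tf}
(Tf)(z)=\int_{\R^r}\bar f(\theta)\,\phi(\theta-u)\,d\theta.
\end{equation}
Moreover, $\lambda_k=\lambda_k(S^*S)$ for all $k$.
\item With $\tilde v=V^TA^{-1/2}v$,
\begin{equation}\label{nu}
\nu(u)\propto\exp\Big(-\frac12\sum_{j=1}^r(\rho_j^{-1}-1)u_j^2+\tilde v^Tu\Big)\,G(u),
\end{equation}
where $G(u)=\int_{\R^{n-r}}1_\Z(UD^{-1}u+U_\perp\zeta)\,e^{-|\zeta|^2/2}\,d\zeta$ is log-concave. (If $n=r$, there is no integration.)
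\end{enumerate}
\end{prop}

\begin{proof}
Given $z$, the vector $A^{1/2}(\beta-A^{-1}v)$ is normal with covariance $I_p$ and mean $A^{-1/2}X^Tz=Vu$. Hence $(\theta-u,\theta_\perp)$ is standard normal and independent of $z$. This proves (a). It also shows that $\bar f$ is obtained by integrating $\theta_\perp$ against the standard normal density, which gives (\ref{Tf}).

Let $J:L^2(\mu)\to L^2(\Pi)$ be the isometry that regards a function of $\theta$ as a function of $\beta$. Then $\bar f=J^*f$, and (\ref{Tf}) reads $(Tf)(z)=(S^*J^*f)(u)$. So $K=(JS)(JS)^*$, and $\lambda_k=\lambda_k(S^*J^*JS)=\lambda_k(S^*S)$.

Integrating $\beta$ out of (\ref{joint}) gives
\[
\pi(z\mid y)\propto1_\Z(z)\exp\left(-\tfrac12|z|^2+\tfrac12|Vu+A^{-1/2}v|^2\right).
\]
Write $z=UD^{-1}u+U_\perp\zeta$, so that $|z|^2=\sum_ju_j^2/\rho_j+|\zeta|^2$. Integrating over $\zeta$ gives (\ref{nu}). As $\Z$ is convex, $G$ is log-concave by Pr\'ekopa's theorem.
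\end{proof}

We shall embed the passage from $u$ to $\theta$ in a flow. Let $B=\diag(b_1,\dots,b_r)$ with all $b_j\ge0$. Let $\xi_0$ be a random vector in $\R^r$, independent of $\eta$, with a density $q_0$ such that
\begin{equation}\label{hyp}
q_0(x)\,e^{x^TBx/2}\ \text{ is log-concave.}
\end{equation}
For $t>0$, put
\begin{equation}\label{flow}
\xi_t=M_t\xi_0+\Sigma_t^{1/2}\eta,\qquad M_t=e^{-tB/2},\qquad\Sigma_t=\int_0^te^{-\tau B}\,d\tau.
\end{equation}
Let $\kappa_t(x',\cdot)$ be the $\N_r(M_tx',\Sigma_t)$ density, and let $q_t$ be the density of $\xi_t$. The Ornstein--Uhlenbeck kernel $\kappa_t$ is reversible with respect to $e^{-x^TBx/2}dx$. For a bounded measurable $f$ with $Ef(\xi_0)^2>0$, define
\begin{equation}\label{F}
f_t(x)=E[f(\xi_0)\mid\xi_t=x],\qquad F(t)=\int f_t^2\,q_t,\qquad\En(t)=\int|\nabla f_t|^2q_t.
\end{equation}
Proposition~\ref{logconvex} shows that $F'=-\En$ and that $\log F$ is convex on $(0,\infty)$. Jensen's inequality gives $F(t)\le Ef(\xi_0)^2$. Therefore, integrating over $[t,1]$ and letting $t\downarrow0$,
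\begin{equation}\label{integrate}
(\log F)'(1)\le-\ell\quad\Longrightarrow\quad F(1)\le e^{-\ell}\,Ef(\xi_0)^2.
\end{equation}

Suppose now that $Q$ is positive definite. Let $1=\lambda_0^*>\lambda_1^*\ge\lambda_2^*\ge\cdots$ be the numbers $\rho^\alpha=\prod_j\rho_j^{\alpha_j}$, $\alpha\in\{0,1,2,\dots\}^r$, listed with multiplicity. These are the non-zero eigenvalues of the sampler obtained on replacing $\Z$ by $\R^n$. Indeed, the pairs $(u_j,\theta_j)$ are then independent and bivariate normal with squared correlations $\rho_j$. By Mehler's formula, the product of Hermite polynomials of degrees $\alpha_j$ in the standardized $\theta_j$ is an eigenfunction with eigenvalue $\rho^\alpha$. The next theorem says that truncation to $\Z$ increases none of the eigenvalues.

\begin{theorem}\label{thm1}
Let $Q$ be positive definite, and let $n$, $p$, $X\ne0$, $y$ and $v$ be arbitrary.
\begin{enumerate}[label=(\alph*)]
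\item For every $k\ge0$, we have $\lambda_k\le\lambda_k^*$.
\item For every $a>0$, we have $\sum_{k\ge0}\lambda_k^a\le\prod_{j=1}^r(1-\rho_j^a)^{-1}$. In particular, $\Psi$ is trace-class and
\[
\sum_{k\ge0}\lambda_k\le\det\left(I_p+Q^{-1}X^TX\right).
\]
\item For every $X$ and $Q$, there are a response vector $y$ and a sequence of prior means along which $\lambda_k\to\lambda_k^*$ for all $k$. Hence the bounds in (a) and (b) are the best possible ones depending only on $X$ and $Q$.
\end{enumerate}
\end{theorem}

\begin{proof}
To prove (a), we impose at most $k$ linear constraints on $f$ that force $F(t)$ to decay like $(\lambda_k^*)^t$ as $t\to\infty$. Log-convexity then carries this rate back to $t=1$.

\medskip\noindent\textbf{Step I: Choice of the flow.}
Take $b_j=\log(1/\rho_j)>0$ and $\xi_{0,j}=u_j/\sqrt{s_jb_j}$. Since $\rho_j^{-1}-1=1/s_j$, condition (\ref{hyp}) follows from (\ref{nu}). Since $\rho_j/s_j=1-\rho_j$,
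\[
\xi_{1,j}=\sqrt{\frac{\rho_j}{s_jb_j}}\;u_j+\sqrt{\frac{1-\rho_j}{b_j}}\;\eta_j=\sqrt{\frac{1-\rho_j}{b_j}}\;\theta_j.
\]
Thus $\xi_0$ and $\xi_1$ are rescalings of $u$ and $\theta$, and in these coordinates $F(1)=\|Sf\|^2$.

Fix $k\ge1$, and let $\ell=\log(1/\lambda_k^*)$ and
\[
\Lambda=\{\alpha:\rho^\alpha>\lambda_k^*\}=\{\alpha:b^T\alpha<\ell\}.
\]
This set has at most $k$ elements. Let $\mathcal{H}$ be the orthogonal complement in $L^2(q_0)$ of the monomials $x^\alpha$, $\alpha\in\Lambda$. Bounded functions are dense in $\mathcal{H}$ by Proposition~\ref{dense}. In view of (\ref{minmax}), Proposition~\ref{reduce}(b) and (\ref{integrate}), it suffices to show that $(\log F)'(1)\le-\ell$ for each bounded non-zero $f\in\mathcal{H}$. Fix such an $f$.

\medskip\noindent\textbf{Step II: A Hermite expansion.}
Let $\gamma$ be the $\N_r(0,B^{-1})$ density, and put $h_t=q_t/\gamma$ and $g_t=f_th_t$, with $f_0=f$. The log-concave function $h_0$ is bounded by the exponential of an affine function, so $g_0\in L^2(\gamma)$. By reversibility,
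\[
g_t(x)=\int\kappa_t(x,x')\,g_0(x')\,dx'.
\]
The Hermite polynomials $H_\alpha$ associated with $\gamma$ form an orthogonal basis of $L^2(\gamma)$, and the above integral operator multiplies $H_\alpha$ by $e^{-tb^T\alpha/2}$.

Lowering a coordinate of an element of $\Lambda$ gives another element of $\Lambda$. So for $\alpha\in\Lambda$, the polynomial $H_\alpha$ is a combination of monomials indexed by $\Lambda$, and $\int g_0H_\alpha\gamma=\int fH_\alpha q_0=0$. It follows that
\begin{equation}\label{gdecay}
\int g_t^2\,\gamma\le e^{-\ell t}\int g_0^2\,\gamma.
\end{equation}

\medskip\noindent\textbf{Step III: The decay of $F$ at infinity.}
Let $\epsilon\in(0,1)$ and $d=2(1-\epsilon)/\epsilon$. Using $|f_t|\le\|f\|_\infty$ and then H\"older's inequality,
\begin{equation}\label{holder}
F(t)\le\|f\|_\infty^\epsilon\int|g_t|^{2-\epsilon}h_t^{\epsilon-1}\gamma
\le\|f\|_\infty^\epsilon\Big(\int g_t^2\,\gamma\Big)^{1-\epsilon/2}\Big(\int\gamma^{d+1}q_t^{-d}\Big)^{\epsilon/2}.
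\end{equation}
We claim that the last integral stays bounded as $t\to\infty$. By Jensen's inequality,
\begin{equation}\label{jensen}
q_t(x)\ge\exp\left\{E\log\kappa_t(\xi_0,x)\right\}
=\kappa_t(E\xi_0,x)\exp\left\{-\tfrac12\tr\left(\Sigma_t^{-1}M_t\var(\xi_0)M_t\right)\right\}.
\end{equation}
As $t\to\infty$ we have $M_t\to0$ and $\Sigma_t\to B^{-1}$, so the last factor tends to $1$. The function $\gamma(x)^{d+1}\kappa_t(E\xi_0,x)^{-d}$ is the exponential of a quadratic polynomial whose coefficients converge to those of $\log\gamma$. Its integral therefore tends to $1$, and the claim follows.

Combining (\ref{gdecay}) with (\ref{holder}) and then letting $\epsilon\downarrow0$, we get
\[
\limsup_{t\to\infty}\frac{\log F(t)}{t}\le-\ell.
\]
Convexity gives $\log F(t)\ge\log F(1)+(t-1)(\log F)'(1)$ for all $t>0$. Hence $(\log F)'(1)\le-\ell$, which proves (a).

Part (b) follows by summing geometric series, since $\sum_\alpha(\rho^\alpha)^a=\prod_j(1-\rho_j^a)^{-1}$ and $(1-\rho_j)^{-1}=1+s_j$.

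\medskip\noindent\textbf{Step IV: Sharpness.}
Zero rows of $X$ affect neither $K$ nor the $s_j$, so we may delete them. Choose $\beta_*$ with $x_i^T\beta_*\ne0$ for all $i$, and let $y_i=1$ exactly when $x_i^T\beta_*>0$. Take the prior mean to be $\tau\beta_*$ with $\tau>0$, and put $\beta'=\beta-\tau\beta_*$ and $z'=z-\tau X\beta_*$.

Let $P_0$ be the law under which $\beta'\sim\N_p(0,Q^{-1})$ and $z'\mid\beta'\sim\N_n(X\beta',I_n)$. Under (\ref{joint}), the pair $(\beta',z')$ has law $P_0$ conditioned on the event $\Omega_\tau=\{z'+\tau X\beta_*\in\Z\}$. These events increase to the whole space as $\tau\to\infty$. They involve only $z'$, so conditioning on them does not change the law of $\beta'$ given $z'$.

Let $\mathcal{P}$ be the span of the Hermite eigenfunctions of the untruncated sampler belonging to $\lambda_0^*,\dots,\lambda_k^*$. This is a fixed $(k+1)$-dimensional space of polynomials in $\beta'$. For non-zero $f\in\mathcal{P}$, dominated convergence gives
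\[
\frac{\ip{Kf}{f}}{\|f\|^2}=\frac{E_0\left[\{E_0(f\mid z')\}^2\,1_{\Omega_\tau}\right]}{E_0\left[f^2\,1_{\Omega_\tau}\right]}
\longrightarrow\frac{E_0\left[\{E_0(f\mid z')\}^2\right]}{E_0[f^2]}\ge\lambda_k^*.
\]
The convergence is uniform in $f$, as $\mathcal{P}$ is finite-dimensional. By (\ref{minmax}) and (a), $\lambda_k\to\lambda_k^*$. The sums in (b) then converge to their upper bounds by dominated convergence.
\end{proof}

\begin{remark}
The case $k=1$ of (a), namely $\lambda_1\le s_1/(1+s_1)$, is not claimed as new. Given Proposition~\ref{reduce}, it follows from the known bound on maximal correlation under Gaussian noise (\cite[Theorem 1.1]{KO}; see also \cite{CCSW}). Closely related rate bounds for $\Psi$ appear in \cite{QH22,AZ}. What is new is the control of the rest of the spectrum.
\end{remark}

\begin{remark}\label{chisq}
The higher eigenvalues govern convergence from a fixed starting point. The squared Hilbert--Schmidt norm of $K^m$ is the squared $L^2(\Pi\times\Pi)$ norm of its kernel. So for all $m\ge1$,
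\begin{equation}\label{avg}
\int\chi^2\left(K^m(\beta,\cdot)\,\|\,\Pi\right)\Pi(d\beta)=\sum_{k\ge1}\lambda_k^{2m}\le\prod_{j=1}^r\frac1{1-\rho_j^{2m}}-1.
\end{equation}
Now $\prod_j(1-\rho_j^{2m})\ge1-r\rho_1^{2m}$ and $\rho_1\le e^{-1/(1+s_1)}$. Hence (\ref{avg}) is at most $\epsilon\in(0,1)$ as soon as $m\ge\frac12(1+s_1)\log(2r/\epsilon)$. A spectral gap alone does not even imply that the left side of (\ref{avg}) is finite.
\end{remark}

\begin{remark}
Parts (a) and (b) use only that $\Z$ is convex with non-empty interior. They therefore also cover ordinal probit regression with known cut points.
\end{remark}

\section{Trace-class property under improper priors}\label{improper}

When $Q$ is singular we have $\rho_1=1$, and there is no Gaussian sampler to compare with. The decay of the eigenvalues must then come from the data. The following theorem shows that posterior propriety is enough, and that the order of decay is the same for all the priors considered.

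\begin{theorem}\label{thm2}
Let $Q$ be positive semi-definite, let $v$ lie in its column space, and suppose that the posterior is proper. Then there are constants $0<c_1\le c_2<\infty$, depending on $(X,y,Q,v)$, such that
\[
\exp\left(-c_2k^{1/r}\right)\le\lambda_k\le\exp\left(-c_1k^{1/r}\right)\qquad\text{for all }k\ge1.
\]
In particular, $\Psi$ is trace-class, and $\sum_k\lambda_k^a<\infty$ for every $a>0$.
\end{theorem}

\begin{proof}
Below, $c$ and $C$ denote positive constants that depend only on $(X,y,Q,v)$ and may change from line to line.

\medskip\noindent\textbf{Step I: A proper posterior has Gaussian tails.}
Let $\mathcal{Q}(\beta)=\beta^TQ\beta+\sum_i(w_i^T\beta)_+^2$, where $t_+=\max(t,0)$. Suppose that $\mathcal{Q}(\beta_*)=0$ for some $\beta_*\ne0$. Then $Q\beta_*=0$, $v^T\beta_*=0$, and $w_i^T\beta_*\le0$ for all $i$. The positive function (\ref{post}) is then non-decreasing along every line in the direction $\beta_*$, which contradicts propriety. By continuity and homogeneity, it follows that $\mathcal{Q}(\beta)\ge c|\beta|^2$.

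Since $1-\Phi(t)\le e^{-t_+^2/2}$, we obtain
\[
\pi(\beta\mid y)\le Ce^{-\mathcal{Q}(\beta)/2+v^T\beta}\le Ce^{-c|\beta|^2}.
\]
The vector $(\theta,\theta_\perp)$ is an invertible affine function of $\beta$, and its density is $\mu(\theta)$ times a standard normal density in $\theta_\perp$. Setting $\theta_\perp=0$, we find that $\psi=-\log\mu$ satisfies $\psi(\theta)\ge c|\theta|^2-C$.

Now $\mu=\nu*\phi$ is log-concave, so $\theta^T\nabla\psi(\theta)\ge\psi(\theta)-\psi(0)$. Hence $|\nabla\psi(\theta)|\ge c|\theta|$ for large $|\theta|$. Differentiating the convolution gives $\nabla^2\psi(\theta)=I_r-\var(u\mid\theta)$, so $\Delta\psi\le r$. Consequently, for some $\omega>0$,
\begin{equation}\label{potential}
\tfrac14|\nabla\psi(\theta)|^2-\tfrac12\Delta\psi(\theta)\ge\omega^2|\theta|^2-C\qquad\text{for all }\theta\in\R^r.
\end{equation}

\medskip\noindent\textbf{Step II: The upper bound.}
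Use the flow (\ref{flow}) with $B=0$ and $\xi_0=u$. Condition (\ref{hyp}) holds by (\ref{nu}), and we have $\xi_1=\theta$ and $f_1=Sf$. For bounded non-zero $f$, (\ref{integrate}) gives
\begin{equation}\label{rayleigh}
\|Sf\|^2\le\exp\left\{-\En(1)/F(1)\right\}\|f\|^2.
\end{equation}
Put $g=f_1\sqrt\mu$, which is a Schwartz function by Proposition~\ref{regular}. Then $F(1)=\int g^2$. An integration by parts and (\ref{potential}) yield
\begin{align*}
\En(1)=\int\left|\nabla g+\tfrac12g\nabla\psi\right|^2
&=\int\left\{|\nabla g|^2+\left(\tfrac14|\nabla\psi|^2-\tfrac12\Delta\psi\right)g^2\right\}\\
&\ge\int\left\{|\nabla g|^2+\omega^2|\theta|^2g^2\right\}-C\int g^2.
\end{align*}
The harmonic oscillator $-\Delta+\omega^2|\theta|^2$ has an orthonormal basis of eigenfunctions $e_\alpha$ in $L^2(\R^r)$, with eigenvalues $\omega(r+2\sum_j\alpha_j)$. Given $k\ge1$, let $m=\lfloor k^{1/r}\rfloor$ and
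\[
\mathcal{H}=\Big\{f\in L^2(\nu):\int(Sf)\sqrt\mu\;e_\alpha=0\ \text{ whenever }\textstyle\sum_j\alpha_j<m\Big\}.
\]
This is a closed subspace of codimension at most $m^r\le k$. For bounded non-zero $f\in\mathcal{H}$, we have $\En(1)/F(1)\ge2\omega m-C$. By (\ref{rayleigh}), Proposition~\ref{dense} and (\ref{minmax}),
\begin{equation}\label{upper}
\lambda_k\le\exp\left(C-2\omega\lfloor k^{1/r}\rfloor\right).
\end{equation}

In particular, $K$ is compact. If $\lambda_1$ were equal to $1$, some non-constant $f$ would satisfy $\|Tf\|=\|f\|$, that is, $\var(f(\beta)\mid z,y)=0$ almost surely. This is impossible, because $\pi(\beta\mid z,y)$ is positive on all of $\R^p$. So $\lambda_k\le\lambda_1<1$ for all $k\ge1$. Using this for small $k$ and (\ref{upper}) for large $k$ gives the upper bound of the theorem.

\medskip\noindent\textbf{Step III: The lower bound.}
Since $\Z$ has non-empty interior, there are closed cubes $\mathcal{C}\subset\R^r$ and $\mathcal{C}'\subset\R^{n-r}$, of some side length $\delta>0$, such that $UD^{-1}u+U_\perp\zeta\in\Z$ for all $(u,\zeta)\in\mathcal{C}\times\mathcal{C}'$. Since $\Z$ is a cone, the same holds on $\sqrt m\,\mathcal{C}\times\sqrt m\,\mathcal{C}'$ for every integer $m\ge1$. Restricting the integral defining $G$ to $\sqrt m\,\mathcal{C}'$, we get from (\ref{nu}) that
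\[
\nu(u)\ge e^{-Cm}\qquad\text{for }u\in\sqrt m\,\mathcal{C}.
\]

Consider the Dirichlet eigenfunctions of the cube $\sqrt m\,\mathcal{C}$, which are products of sines, with all $r$ indices in $\{1,\dots,m\}$. Extend them by zero. They span a space of dimension $m^r$, and every $g$ in this space satisfies
\[
\int|\nabla g|^2\le r\left(\frac{\pi m}{\delta\sqrt m}\right)^2\int g^2\le Cm\int g^2.
\]
Take such a $g$ with $\int g^2=1$, and let $f=g/\nu$ on the cube and $f=0$ elsewhere. Then $\|f\|^2=\int g^2/\nu\le e^{Cm}$ and $Sf=(g*\phi)/\mu$. Let $\hat g$ be the unitary Fourier transform of $g$. Since $\mu\le1$, Plancherel's theorem and Jensen's inequality give
\[
\|Sf\|^2\ge\int(g*\phi)^2=\int e^{-|x|^2}|\hat g(x)|^2dx\ge\exp\Big(-\int|x|^2|\hat g(x)|^2dx\Big)\ge e^{-Cm}.
\]
By (\ref{minmax}), $\lambda_{m^r-1}\ge e^{-Cm}$. For $k\ge1$, take $m=\lceil(k+1)^{1/r}\rceil$. Then $m^r-1\ge k$ and $m\le3k^{1/r}$, and the lower bound follows.
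\end{proof}

\begin{remark}
For the flat prior, propriety is characterized by the conditions of Chen and Shao \cite{CS}. Theorem~\ref{thm2} thus strengthens the geometric ergodicity theorem of \cite{RH} to the trace-class property, under the same hypotheses. Unlike those in Theorem~\ref{thm1}, the constants here depend on the responses, and we make no claim that they are sharp.
\end{remark}

\section{Sandwich algorithms}\label{sand}

A sandwich algorithm moves the latent vector between the two steps of a DA algorithm, in a way that preserves $\pi(z\mid y)$. In the Haar PX-DA algorithm of Liu and Wu \cite{LW} and Hobert and Marchev \cite{HM}, the move for the probit model is a random rescaling. Its implementation is described in \cite{RH} for the flat prior and in \cite{CK} for proper priors.

\medskip
\noindent\begin{minipage}{\textwidth}
\hlinehere

Transition from $\beta_m$ to $\beta_{m+1}$ in the Haar PX-DA chain $\Psi_H$

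\hlinehere
\begin{enumerate}[label=(\roman*)]
\item Generate $z$ from the $\N_n(X\beta_m,I_n)$ distribution truncated to $\Z$.
\item Generate $g>0$ from the density proportional to $g^{n-1}\pi(gz\mid y)$.
\item Generate $\beta_{m+1}$ from the $\N_p\left(A^{-1}(v+gX^Tz),A^{-1}\right)$ distribution.
\end{enumerate}
\hlinehere
\end{minipage}
\medskip

In polar coordinates, step (ii) redraws $|z|$ from its conditional law given $z/|z|$. Its operator $R$ is therefore the orthogonal projection of $L^2(\pi(z\mid y))$ onto the functions of $z/|z|$. The Markov operator of $\Psi_H$ is $K_H=T^*RT$, and
\begin{equation}\label{diff}
\ip{Kf}{f}-\ip{K_Hf}{f}=\|(I-R)Tf\|^2\ge0.
\end{equation}
This representation underlies the comparisons in \cite{HM,KH}. We shall determine when equality holds.

Recall that, for $h\in L^2(\Pi)$ with mean zero, the asymptotic variance of the ergodic averages of $h$ under $\Psi$ is
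\[
\sigma^2(h)=2\ip{h}{(I-K)^{-1}h}-\|h\|^2,
\]
where the inverse is taken on mean-zero functions. The variance $\sigma_H^2(h)$ under $\Psi_H$ is given by the same formula with $K_H$. Neither variance changes when a constant is added to $h$.

\begin{theorem}\label{thm3}
Under the assumptions of Theorem~\ref{thm2}, $\Psi_H$ is trace-class and
\[
\lambda_k(K_H)<\lambda_k(K)\qquad\text{for every }k\ge1.
\]
Moreover, $\sigma_H^2(h)<\sigma^2(h)$ for every non-constant $h\in L^2(\Pi)$ that depends on $\beta$ only through $X\beta$. If $X$ has full column rank, this covers all non-constant $h\in L^2(\Pi)$.
\end{theorem}

\begin{proof}
By (\ref{diff}), $0\le K_H\le K$, so $K_H$ is trace-class. We claim that
\begin{equation}\label{strict}
\ip{K_Hf}{f}<\ip{Kf}{f}\qquad\text{whenever $f$ has mean zero and }\bar f\ne0.
\end{equation}
By (\ref{jensen}) with $B=0$ and $t=1$, we have $\mu(\theta)\ge c\,\phi(\theta-Eu)$ for some $c>0$. So for every $L>0$,
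\[
\int|\bar f(\theta)|\,\phi(\theta)\,e^{L|\theta|}d\theta\le\|\bar f\|_{L^2(\mu)}\Big(\int\frac{\phi(\theta)^2e^{2L|\theta|}}{\mu(\theta)}\,d\theta\Big)^{1/2}<\infty.
\]
Hence the right side of (\ref{Tf}),
\[
\Gamma(u)=e^{-|u|^2/2}\int\bar f(\theta)\,\phi(\theta)\,e^{u^T\theta}\,d\theta,
\]
is real analytic on $\R^r$.

Suppose that equality holds in (\ref{diff}). Then $Tf$ agrees almost everywhere on $\Z$ with a function of $z/|z|$. By continuity, $\Gamma(gu)=\Gamma(u)$ for all $g>0$ and all $u$ in the open set $DU^T(\operatorname{int}\Z)$. Letting $g\downarrow0$ shows that $\Gamma=\Gamma(0)$ on this set, and hence on $\R^r$. By uniqueness of Laplace transforms, $\bar f$ is constant. Since it has mean zero, $\bar f=0$. This proves (\ref{strict}).

Fix $k\ge1$. If $\lambda_k(K_H)=0$, we are done, because $\lambda_k(K)>0$ by Theorem~\ref{thm2}. Otherwise, let $\mathcal{H}$ be the span of $k$ orthonormal mean-zero eigenfunctions of $K_H$ belonging to $\lambda_1(K_H),\dots,\lambda_k(K_H)$. Each unit vector $f\in\mathcal{H}$ has $\ip{K_Hf}{f}\ge\lambda_k(K_H)>0$, so $Tf\ne0$ and $\bar f\ne0$. By (\ref{strict}) and compactness of the unit sphere of $\mathcal{H}$,
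\[
\min_{f\in\mathcal{H},\,\|f\|=1}\ip{Kf}{f}>\lambda_k(K_H).
\]
As $K1=1$, adjoining the constants to $\mathcal{H}$ does not lower this minimum. Now (\ref{minmax}) gives $\lambda_k(K)>\lambda_k(K_H)$.

Finally, let $h\ne0$ have mean zero and depend only on $X\beta=UD\theta+XA^{-1}v$. Then $\bar h=h$. Put $f=(I-K_H)^{-1}h$. If $\bar f=0$, then $K_Hf=0$ and $f=h$, a contradiction. So (\ref{strict}) applies to $f$, and
\begin{align*}
\ip{h}{(I-K)^{-1}h}&\ge2\ip{f}{h}-\ip{f}{(I-K)f}\\
&>2\ip{f}{h}-\ip{f}{(I-K_H)f}=\ip{h}{(I-K_H)^{-1}h}.
\end{align*}
The first inequality comes from expanding $\|(I-K)^{1/2}f-(I-K)^{-1/2}h\|^2\ge0$.
\end{proof}

\section{Illustration}\label{illus}

Let $X$ have full column rank, and consider Zellner's $g$-prior, for which $Q^{-1}=g(X^TX)^{-1}$. All the $s_j$ equal $g$, so the eigenvalue condition of \cite{CK} requires $g<7/2$. Theorem~\ref{thm1} applies for every $g>0$. It gives $\sum_k\lambda_k\le(1+g)^p$ and, for $d=1,2,\dots$,
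\[
\lambda_k\le\left(\frac g{1+g}\right)^d\qquad\text{whenever }k\ge\binom{d+p-1}{p}.
\]

The lupus data analyzed in \cite{CK} have $n=55$ and $p=3$, and the value $g=3.499999$ was used there in order to meet the condition. One may now use, for instance, the unit information prior $g=55$. With $\rho=55/56$, the eigenvalues $\lambda_1,\dots,\lambda_3$ are at most $\rho$, the next six are at most $\rho^2$, the next ten are at most $\rho^3$, and so on. The bound (\ref{avg}) equals $(1-\rho^{2m})^{-3}-1$, which is below $0.01$ for $m\ge159$, whatever the responses and the prior mean. By Theorem~\ref{thm3}, each nontrivial eigenvalue of the Haar PX-DA chain is strictly smaller than its AC-DA counterpart.

\appendix
\section{Technical results}\label{app}

The first two propositions use the setting and notation of (\ref{hyp})--(\ref{F}). For $B=0$ they are essentially Lemma 2.2 and Theorem 2.4 of Klartag and Putterman \cite{KP}, whose arguments we adapt.

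\begin{prop}\label{regular}
The functions $q_t(x)$ and $f_t(x)$ are smooth on $(0,\infty)\times\R^r$. The following hold uniformly for $t$ in a compact subset of $(0,\infty)$.
\begin{enumerate}[label=(\alph*)]
\item $q_t(x)\le Ce^{-\delta|x|}$ for some $C,\delta>0$.
\item $f_t$ is bounded, and every partial derivative in $(t,x)$ of $f_t$ or $\log q_t$, of order at least one, grows at most polynomially in $x$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $q_t(x)=E\,\kappa_t(\xi_0,x)$ and $f_t(x)q_t(x)=E[f(\xi_0)\kappa_t(\xi_0,x)]$. The density $q_0$ is log-concave, so $Ee^{\delta|\xi_0|}<\infty$ for some $\delta>0$. Part (a) follows from
\[
\kappa_t(\xi_0,x)\le Ce^{-\delta|x-M_t\xi_0|}\le Ce^{-\delta|x|}e^{\delta|\xi_0|}.
\]

Let $W=|\Sigma_t^{-1/2}(x-M_t\xi_0)|$. Since $M_t$ is invertible, any given derivative of $\kappa_t(\xi_0,x)$ in $(t,x)$ is bounded in absolute value by $C(1+|x|)^d(1+W)^d\kappa_t(\xi_0,x)$, for some $C$ and $d$. This justifies differentiation under the expectation. Now $\kappa_t(\xi_0,x)$ is a decreasing function of $W$, while $(1+W)^d$ is an increasing one. Their covariance is therefore non-positive, and
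\[
E\left[(1+W)^d\kappa_t(\xi_0,x)\right]\le E\left[(1+W)^d\right]q_t(x)\le C(1+|x|)^dq_t(x).
\]
Thus every derivative of $q_t$ or of $f_tq_t$ is bounded by $q_t$ times a polynomial in $|x|$. Part (b) follows from the quotient rule and $|f_t|\le\|f\|_\infty$.
\end{proof}

\begin{prop}\label{logconvex}
On $(0,\infty)$, the function $F$ is positive, $F'=-\En$, and $\log F$ is convex.
\end{prop}

\begin{proof}
The Fourier transform of $f_tq_t$ is a Gaussian function times a rescaling of the Fourier transform of $fq_0$. So $f_t\ne0$ and $F(t)>0$.

Write $q_t(x)=\exp\{-\frac12x^TBx-\psi_t(x)\}$. By reversibility,
\[
e^{-\psi_t(x)}=\int\kappa_t(x,x')\,q_0(x')\,e^{x'^TBx'/2}\,dx'.
\]
The integrand is log-concave in $(x,x')$ by (\ref{hyp}). Hence $\psi_t$ is convex, by Pr\'ekopa's theorem.

Both $q_t$ and $f_tq_t$ solve the forward equation $\partial_tq=\frac12\dv(\nabla q+qBx)$. Since $\nabla q_t+q_tBx=-q_t\nabla\psi_t$, this means that
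\begin{equation}\label{FP}
\partial_tq_t=-\tfrac12\dv(q_t\nabla\psi_t),\qquad
\partial_t(f_tq_t)=\tfrac12\dv\left(q_t\nabla f_t-f_tq_t\nabla\psi_t\right).
\end{equation}
Define
\[
\mathcal{D}=\partial_t+\tfrac12\nabla\psi_t^T\nabla,\qquad\mathcal{L}h=q_t^{-1}\dv(q_t\nabla h).
\]
Subtracting $f_t$ times the first equation in (\ref{FP}) from the second, and then taking a gradient, gives
\begin{equation}\label{material}
\mathcal{D}f_t=\tfrac12\mathcal{L}f_t,\qquad
\mathcal{D}\nabla f_t=\tfrac12\nabla\mathcal{L}f_t-\tfrac12(\nabla^2\psi_t)\nabla f_t.
\end{equation}

By Proposition~\ref{regular}, all integrands below decay exponentially in $x$, locally uniformly in $t$. We may therefore differentiate under the integral sign and integrate by parts without boundary terms. The first equation in (\ref{FP}) gives $\frac d{dt}\int hq_t=\int(\mathcal{D}h)q_t$ for $h=f_t^2$ and for $h=|\nabla f_t|^2$. Using (\ref{material}) and the convexity of $\psi_t$, we obtain
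\begin{align*}
F'(t)&=\int f_t(\mathcal{L}f_t)\,q_t=-\En(t),\\
F''(t)=-\En'(t)&=-\int\nabla f_t^T\nabla(\mathcal{L}f_t)\,q_t+\int\nabla f_t^T(\nabla^2\psi_t)\nabla f_t\;q_t\ \ge\ \int(\mathcal{L}f_t)^2q_t.
\end{align*}
By the Cauchy--Schwarz inequality, $F'(t)^2\le F(t)\int(\mathcal{L}f_t)^2q_t\le F(t)F''(t)$. Hence $(\log F)''\ge0$.
\end{proof}

\begin{prop}\label{dense}
Let $P$ be a probability measure, and let $\mathcal{H}$ be a closed subspace of $L^2(P)$ of finite codimension. Then the bounded functions in $\mathcal{H}$ are dense in $\mathcal{H}$.
\end{prop}

\begin{proof}
Let $O$ be the orthogonal projection onto $\mathcal{H}^\perp$. The image of the bounded functions under $O$ is a dense subspace of the finite-dimensional space $\mathcal{H}^\perp$, and so equals it. Hence there is a linear map $\iota$ from $\mathcal{H}^\perp$ to the bounded functions such that $O\iota$ is the identity. Given $f\in\mathcal{H}$, choose bounded functions $f_m\to f$. Then $f_m-\iota Of_m$ is bounded, lies in $\mathcal{H}$, and converges to $f$.
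\end{proof}

\begin{thebibliography}{99}
\bibitem{AC} Albert, J. H. and Chib, S. (1993). Bayesian analysis of binary and polychotomous response data. \emph{J. Amer. Statist. Assoc.} 88, 669--679.
\bibitem{AZ} Ascolani, F. and Zanella, G. (2026). Mixing times of data-augmentation Gibbs samplers for high-dimensional probit regression. \emph{J. Mach. Learn. Res.} 27. arXiv:2505.14343.
\bibitem{CK} Chakraborty, S. and Khare, K. (2017). Convergence properties of Gibbs samplers for Bayesian probit regression with proper priors. \emph{Electron. J. Stat.} 11, 177--210.
\bibitem{CK19} Chakraborty, S. and Khare, K. (2019). Consistent estimation of the spectrum of trace class data augmentation algorithms. \emph{Bernoulli} 25. arXiv:1711.00572.
\bibitem{CS} Chen, M.-H. and Shao, Q.-M. (2001). Propriety of posterior distribution for dichotomous quantal response models. \emph{Proc. Amer. Math. Soc.} 129, 293--302.
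\bibitem{CCSW} Chen, Y., Chewi, S., Salim, A. and Wibisono, A. (2022). Improved analysis for a proximal algorithm for sampling. \emph{Proceedings of the 35th Conference on Learning Theory}.
\bibitem{HM} Hobert, J. P. and Marchev, D. (2008). A theoretical comparison of the data augmentation, marginal augmentation and PX-DA algorithms. \emph{Ann. Statist.} 36, 532--554.
\bibitem{KH} Khare, K. and Hobert, J. P. (2011). A spectral analytic comparison of trace-class data augmentation algorithms and their sandwich variants. \emph{Ann. Statist.} 39, 2585--2606.
\bibitem{KO} Klartag, B. and Ordentlich, O. (2024). The strong data processing inequality under the heat flow. arXiv:2406.03427.
\bibitem{KP} Klartag, B. and Putterman, E. (2021). Spectral monotonicity under Gaussian convolution. arXiv:2107.09496.
\bibitem{LZ} Lee, H. and Zhang, K. (2024). Fast mixing of data augmentation algorithms: Bayesian probit, logit, and lasso regression. Preprint.
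\bibitem{LW} Liu, J. S. and Wu, Y. N. (1999). Parameter expansion for data augmentation. \emph{J. Amer. Statist. Assoc.} 94, 1264--1274.
\bibitem{Mil} Milman, E. (2018). Spectral estimates, contractions and hypercontractivity. \emph{J. Spectr. Theory} 8. arXiv:1508.00606.
\bibitem{MKC} Mukherjee, S., Khare, K. and Chakraborty, S. (2023). Convergence properties of data augmentation algorithms for high-dimensional robit regression. \emph{Electron. J. Stat.} 17. arXiv:2112.10349.
\bibitem{Pre} Pr\'ekopa, A. (1973). On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)} 34, 335--343.
\bibitem{QH19} Qin, Q. and Hobert, J. P. (2019). Convergence complexity analysis of Albert and Chib's algorithm for Bayesian probit regression. \emph{Ann. Statist.} 47, 2320--2347.
\bibitem{QH22} Qin, Q. and Hobert, J. P. (2022). Wasserstein-based methods for convergence complexity analysis of MCMC with applications. \emph{Ann. Appl. Probab.} 32. arXiv:1810.08826.
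\bibitem{QHK} Qin, Q., Hobert, J. P. and Khare, K. (2019). Estimating the spectral gap of a trace-class Markov operator. \emph{Electron. J. Stat.} 13. arXiv:1704.00850.
\bibitem{RH} Roy, V. and Hobert, J. P. (2007). Convergence rates and asymptotic standard errors for Markov chain Monte Carlo algorithms for Bayesian probit regression. \emph{J. R. Stat. Soc. Ser. B} 69, 607--623.
\end{thebibliography}

\end{document}
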